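\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks

\newcommand{\calD}{\mathcal{D}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\rmQ}{\mathrm{Q}}
\newcommand{\rmV}{\mathrm{V}}
\newcommand{\rvR}{\mathsf{R}}
\newcommand{\hatx}{\hat{x}}
\newcommand{\hatX}{\hat{X}}
\newcommand{\haty}{\hat{y}}
\newcommand{\hatY}{\hat{Y}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bv}{\mathbf{v}}
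\newcommand{\bone}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{A Short Proof of the Second-Order Coding Theorem for the Discrete Lossy Gray-Wyner Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Zhou, Tan and Motani that determines the second-order coding region of the discrete lossy Gray-Wyner problem. For achievability, all but $O(\sqrt n)$ source symbols are described with one fixed optimal test channel. The remaining symbols are described with one of finitely many other test channels, selected to offset the fluctuations of the three rates and two distortions. For the converse, a single-letter optimality condition turns the codebooks of any code into a supermartingale. Neither part varies the source distribution. As a result, the proof needs no type covering lemma, continuity estimate or perturbation argument, and the twice-differentiability hypothesis of the original theorem can be dropped.
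\end{abstract}

\section{Introduction}
In the lossy Gray-Wyner problem \cite{gray}, a memoryless pair $(X^n,Y^n)$ is compressed into a common message and two private messages. One decoder must reproduce $X^n$ within distortion $D_1$ from the common message and the first private message. The other must reproduce $Y^n$ within distortion $D_2$ from the common message and the second private message. Zhou, Tan and Motani \cite[Theorem 4]{ztm} determined which $1/\sqrt n$ corrections to a boundary rate triplet are compatible with a given excess-distortion probability. They form a half-space, whose offset is governed by the variance of a tilted information density. This paper gives a simpler proof of that theorem.

\subsection{Related Works}
The proof in \cite{ztm} (see also \cite[Chapter 12]{monograph}) builds on Watanabe's solution of the lossless case \cite{watanabe} and treats each source type separately. Achievability rests on a two-layer type covering lemma and on continuity estimates for the conditional rate-distortion function. The converse applies the perturbation method of Gu and Effros \cite{gu} within a type class. Both parts then expand the minimum common rate as a function of the source distribution and identify its gradient.

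Liu, Courtade, Cuff and Verd\'u \cite[Theorem 17]{liu} later obtained a second-order converse for discrete and Gaussian sources from smoothed Brascamp-Lieb inequalities. This is the closest precedent for our converse, which also combines a change of measure with a functional inequality. Zhou and Yu \cite{zhouyu} recently matched the Gaussian converse by means of a covering lemma for empirical covariances, and Cao \cite{cao} studied related weighted-image converses. Converses that follow directly from Csisz\'ar's optimality condition \cite{csiszar} and its analogues were given by Kontoyiannis \cite{kontoyiannis} and Kostina and Verd\'u \cite{kv} for a single decoder, and by Kostina and Tuncel \cite{kt} for successive refinement.

On the achievability side, Li and El Gamal \cite{sfrl} and Li \cite{li} constructed one-shot variable-length Gray-Wyner codes by simulating the test channel exactly. Li left the connection with the second-order region for future study. Li and Li \cite{lili} developed a general framework for second-order achievability, in which the type of the codeword is adapted to the type of the source.

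\subsection{Main Contributions}
\begin{enumerate}
\item We prove achievability with finitely many test channels, none of which depends on the blocklength. A single test channel leaves five fluctuating quantities, whereas the theorem involves only one linear combination of them. We absorb the other fluctuations in a final block of length $O(\sqrt n)$, on which the law of large numbers is accurate enough. Time-sharing over $O(\sqrt n)$ symbols was used by Scarlett and Tan \cite{scarlett} to move along a tangent to a capacity region. Here the direction is chosen after the cost of the first block has been observed.

\item We prove a non-asymptotic converse (Lemma \ref{lem:converse}) directly in terms of the tilted information density, so that no smoothed quantity has to be expanded. Its two ingredients are familiar elsewhere. One is the passage from a Kuhn-Tucker condition to a supermartingale, as for log-optimal portfolios \cite{algoet}. The other is the telescoping of exponential weights, as in sequential prediction \cite{cbl} and in Oohama's recursive method \cite{oohama}.

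\item We obtain the theorem under fewer hypotheses. Only the four partial derivatives needed to state it are assumed to exist.
\end{enumerate}
Beyond elementary inequalities, the proof uses the central limit theorem and one textbook fact about convex functions. The large and moderate deviations theorems of \cite{ztm} are separate results and are not treated here.

\subsection{Organization of the Paper}
Section \ref{sec:formulation} fixes the model. Section \ref{sec:second} introduces the tilted information density and states the theorem, which is proved in Section \ref{sec:proof}. Section \ref{sec:conclusion} concludes. The four supporting lemmas are proved in the appendices.

\section{Problem Formulation and Existing Results}
\label{sec:formulation}
\subsection{Notation}
All alphabets are finite, and $\calP(\calX)$ is the set of distributions on $\calX$. Both $\log$ and $\exp$ have base $2$. The upper tail of the standard Gaussian law is $\rmQ$. Vectors in $\bbR^5$ have coordinates numbered $0,\ldots,4$, and $\bone$ is the all-ones vector. The relations $\bu\ge\bv$ and $\bu>\bv$ are required to hold in every coordinate. We abbreviate $Z=(X,Y)$ and $z=(x,y)$.

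\subsection{Problem Formulation}
Let $Z_1,Z_2,\ldots$ be i.i.d.\ with law $P_{XY}$. Fix distortion measures $d_X:\calX\times\hat\calX\to[0,\infty)$ and $d_Y:\calY\times\hat\calY\to[0,\infty)$, extended to sequences by averaging over coordinates. As in \cite{ztm}, the distortion levels $D_1,D_2$ are positive.

\begin{definition}
An $(n,M_0,M_1,M_2)$-code has encoders $f_i:(\calX\times\calY)^n\to\{1,\ldots,M_i\}$, $i=0,1,2$, and decoders $\phi_1,\phi_2$. With $S_i=f_i(Z^n)$, the reproductions are $\hatX^n=\phi_1(S_0,S_1)\in\hat\calX^n$ and $\hatY^n=\phi_2(S_0,S_2)\in\hat\calY^n$. The excess-distortion probability is $\epsilon_n:=1-\Pr(\calD)$, where
\begin{align}
\calD:=\{d_X(X^n,\hatX^n)\le D_1,\ d_Y(Y^n,\hatY^n)\le D_2\}.
\end{align}
\end{definition}

\subsection{Existing Results}
A \emph{test channel} is a triple of kernels $T=(P_{W|XY},P_{\hatX|XW},P_{\hatY|YW})$, with $\calW$ any finite set. Multiplying them by $P_{XY}$ gives a joint law of $(Z,W,\hatX,\hatY)$, and we discard letters $w$ of probability zero. Under this law, define the random vector
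\begin{align}
\bc_T:=\left(\log\frac{P_{W|XY}(W|Z)}{P_W(W)},\ \log\frac{P_{\hatX|XW}(\hatX|X,W)}{P_{\hatX|W}(\hatX|W)},\ \log\frac{P_{\hatY|YW}(\hatY|Y,W)}{P_{\hatY|W}(\hatY|W)},\ d_X(X,\hatX),\ d_Y(Y,\hatY)\right).\label{eq:cost}
\end{align}
Its mean is
\begin{align}
\bv(T):=\big(I(Z;W),\ I(X;\hatX|W),\ I(Y;\hatY|W),\ \bbE[d_X(X,\hatX)],\ \bbE[d_Y(Y,\hatY)]\big).
\end{align}
Let $\calS:=\{\bv\in\bbR^5:\bv\ge\bv(T)\text{ for some }T\}$ and, with $\min\emptyset=\infty$,
\begin{align}
\rvR_0(R_1,R_2,D_1,D_2):=\min\{R_0:(R_0,R_1,R_2,D_1,D_2)\in\calS\}.\label{eq:R0}
\end{align}
The minimum is attained, by the usual bound on $|\calW|$. The set $\calS$ and the function $\rvR_0$ are convex, because an independent time-sharing variable can be made part of $W$.

Gray and Wyner \cite{gray} showed that $\rvR_0$ is the least common rate compatible with private rates $R_1,R_2$ and expected distortions $D_1,D_2$. We work only with the formula \eqref{eq:R0}, and do not use their coding theorem.

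\section{Second-Order Asymptotics}
\label{sec:second}
\subsection{Definition of Second-Order Coding Region}
Fix a rate triplet $(R_0^*,R_1^*,R_2^*)$ and $\epsilon\in(0,1)$.
\begin{definition}
The region $\calL(R_0^*,R_1^*,R_2^*,D_1,D_2,\epsilon)$ is the closure of the set of $(L_0,L_1,L_2)$ for which some sequence of $(n,M_0,M_1,M_2)$-codes satisfies
\begin{align}
\limsup_{n\to\infty}\frac{\log M_i-nR_i^*}{\sqrt n}\le L_i\quad(i=0,1,2),\qquad \limsup_{n\to\infty}\epsilon_n\le\epsilon.\label{eq:second}
\end{align}
\end{definition}

\subsection{Tilted Information Density}
From now on we assume the following.
\begin{enumerate}
\item[(C1)] $R_0^*=\rvR_0(R_1^*,R_2^*,D_1,D_2)\in(0,\infty)$.
\item[(C2)] At $(R_1^*,R_2^*,D_1,D_2)$, the derivatives $\lambda_i^*:=-\partial\rvR_0/\partial R_i$ and $\gamma_i^*:=-\partial\rvR_0/\partial D_i$, $i=1,2$, exist and are positive.
\end{enumerate}
Since $\rvR_0$ is infinite at negative rates, (C2) entails $R_1^*,R_2^*>0$. Put
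\begin{align}
\bv^*:=(R_0^*,R_1^*,R_2^*,D_1,D_2),\qquad \ba:=(1,\lambda_1^*,\lambda_2^*,\gamma_1^*,\gamma_2^*).
\end{align}
The first lemma, proved in Appendix \ref{app:tangent}, says that near $\bv^*$ the set $\calS$ looks like a half-space with normal $\ba$.

\begin{lemma}
\label{lem:tangent}
\emph{(a)} Every test channel $T$ satisfies $\ba\cdot(\bv(T)-\bv^*)\ge0$.

\emph{(b)} If $\ba\cdot\bg>0$, then for every sufficiently small $t>0$ there is a test channel $T$ with $\bv(T)<\bv^*+t\bg$.
\end{lemma}

Define the positive weights
\begin{align}
K_1(x,\hatx):=\exp\Big(R_1^*+\frac{\gamma_1^*}{\lambda_1^*}\big(D_1-d_X(x,\hatx)\big)\Big),\qquad
K_2(y,\haty):=\exp\Big(R_2^*+\frac{\gamma_2^*}{\lambda_2^*}\big(D_2-d_Y(y,\haty)\big)\Big).\label{eq:K}
\end{align}
For $q\in\calP(\hat\calX)$ and $r\in\calP(\hat\calY)$, write $K_1(x,q):=\sum_{\hatx}q(\hatx)K_1(x,\hatx)$ and $K_2(y,r):=\sum_{\haty}r(\haty)K_2(y,\haty)$, and let
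\begin{align}
h_{q,r}(z):=K_1(x,q)^{\lambda_1^*}K_2(y,r)^{\lambda_2^*}.
\end{align}
Fix any optimal test channel $T^*$, that is, one with $\bv(T^*)\le\bv^*$. Denote the distributions it induces by $P_W^*$, $q_w^*:=P^*_{\hatX|W}(\cdot|w)$ and $r_w^*:=P^*_{\hatY|W}(\cdot|w)$. In this notation, \cite[Definition 4]{ztm} reads as follows.

\begin{definition}
The tilted information density is
\begin{align}
\jmath(z):=-\log\sum_wP_W^*(w)\,h_{q_w^*,r_w^*}(z).\label{eq:j}
\end{align}
\end{definition}

\begin{lemma}
\label{lem:tilted}
\emph{(a)} We have $\bv(T^*)=\bv^*$, $\bbE[\jmath(Z)]=R_0^*$ and, almost surely,
\begin{align}
\ba\cdot(\bc_{T^*}-\bv^*)=\jmath(Z)-R_0^*.\label{eq:identity}
\end{align}

\emph{(b)} For all $q\in\calP(\hat\calX)$ and $r\in\calP(\hat\calY)$,
\begin{align}
\bbE\big[\exp(\jmath(Z))\,h_{q,r}(Z)\big]\le1.\label{eq:kt}
\end{align}
\end{lemma}
Part (a) is essentially \cite[Lemma 2]{ztm}, and part (b) is the counterpart of Csisz\'ar's condition \cite{csiszar}. Appendix \ref{app:tilted} derives both from one identity.

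\subsection{Main Result}
Let $\rmV:=\mathrm{Var}[\jmath(Z)]$, which is allowed to be zero.
\begin{theorem}
\label{thm:main}
If (C1) and (C2) hold, then
\begin{align}
\calL(R_0^*,R_1^*,R_2^*,D_1,D_2,\epsilon)=\Big\{(L_0,L_1,L_2):L_0+\lambda_1^*L_1+\lambda_2^*L_2\ge\sqrt{\rmV}\,\rmQ^{-1}(\epsilon)\Big\}.
\end{align}
\end{theorem}

\begin{remark}
In \cite[Theorem 4]{ztm}, this conclusion is stated under (C1), (C2) and a third condition: $\rvR_0$ is twice differentiable with bounded Hessian, jointly in the private rates and the source distribution, near $(R_1^*,R_2^*,P_{XY})$. Theorem \ref{thm:main} therefore contains that result.
\end{remark}

\section{Proof of Second-Order Asymptotics (Theorem \ref{thm:main})}
\label{sec:proof}
Write $\bL:=(L_0,L_1,L_2,0,0)$, so that $\ba\cdot\bL=L_0+\lambda_1^*L_1+\lambda_2^*L_2$.

\subsection{Achievability Proof}
A \emph{description} of $Z^k$ consists of three positive integers $J_0,J_1,J_2$ computed from $Z^k$, a reproduction $\hatX^k$ computed from $(J_0,J_1)$, and a reproduction $\hatY^k$ computed from $(J_0,J_2)$. These computations may use shared randomness that is independent of the source. The \emph{cost} of the description is
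\begin{align}
\bC:=\big(\log J_0,\ \log J_1,\ \log J_2,\ k\,d_X(X^k,\hatX^k),\ k\,d_Y(Y^k,\hatY^k)\big).
\end{align}

\begin{lemma}
\label{lem:describe}
For every test channel $T$ there is a constant $\kappa$ with the following property. For each $k\ge1$, there are a description of $Z^k$ and i.i.d.\ copies $\bc_1,\ldots,\bc_k$ of $\bc_T$, on the same probability space, such that
\begin{align}
\Pr\Big(\bC\le\sum_{i=1}^k\bc_i+\kappa\log(k+1)\,\bone\Big)\ge1-\frac{3}{k+1}.
\end{align}
\end{lemma}
This is a finite-alphabet variant of the one-shot construction in \cite{sfrl,li}. An elementary proof is in Appendix \ref{app:describe}.

Because $\calL$ is closed, it suffices to treat the case $\ba\cdot\bL>\sqrt{\rmV}\,\rmQ^{-1}(\epsilon)$. We regard $n\bv^*+\sqrt n\,\bL$ as a budget to be shared by a long block and a short block. The long block may overspend in some coordinates and underspend in others. The short block can compensate provided that the savings have a positive $\ba$-weighted sum.

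\subsubsection{Choice of test channels}
Let $\bU$ be a possibly degenerate Gaussian vector with mean $\bL$ and the covariance matrix of $\bc_{T^*}$. By \eqref{eq:identity}, $\ba\cdot\bU$ has mean $\ba\cdot\bL$ and variance $\rmV$. Hence $\Pr(\ba\cdot\bU>0)>1-\epsilon$, also when $\rmV=0$.

The half-space $\{\bu:\ba\cdot\bu>0\}$ is the union of the countably many open orthants $\{\bu:\bu>\bg\}$ with $\bg$ rational and $\ba\cdot\bg>0$. So there is a finite set $\calG$ of such vectors for which
\begin{align}
\Pr(\bU\in\calO)>1-\epsilon,\qquad\text{where }\calO:=\bigcup_{\bg\in\calG}\{\bu:\bu>\bg\}.\label{eq:cover}
\end{align}
As $\calG$ is finite, Lemma \ref{lem:tangent}(b) supplies a single $t>0$ and test channels $T_\bg$ with
\begin{align}
\bv(T_\bg)<\bv^*+t\bg,\qquad\bg\in\calG.\label{eq:Tg}
\end{align}
None of these choices depends on $n$.

\subsubsection{The code}
For large $n$, let $m:=\lceil\sqrt n/t\rceil$ and $k:=n-m$. Apply Lemma \ref{lem:describe} with $T^*$ to the first $k$ symbols, obtaining indices $J_i$ and cost $\bC$. For each $\bg\in\calG$, apply it with $T_\bg$ to the last $m$ symbols, obtaining indices $J_i^\bg$ and cost $\bC^\bg$. Call $\bg$ \emph{admissible} if
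\begin{align}
\bC&\le k\bv^*+\sqrt n\,(\bL-\bg),\label{eq:long}\\
\bC^\bg&\le m\bv^*+\sqrt n\,\bg.\label{eq:short}
\end{align}
All three encoders see $Z^n$, so each can find the first admissible $\bg$ in a fixed ordering of $\calG$. If there is none, they send arbitrary messages. Otherwise, encoder $0$ sends $\bg$, and encoder $i\in\{0,1,2\}$ sends the pair $(J_i,J_i^\bg)$. Each decoder then reproduces both blocks.

Given $\bg$, the bounds \eqref{eq:long} and \eqref{eq:short} confine $(J_i,J_i^\bg)$ to a known set of at most
\begin{align}
\exp\big(kR_i^*+\sqrt n(L_i-g_i)\big)\exp\big(mR_i^*+\sqrt n\,g_i\big)=\exp\big(nR_i^*+\sqrt nL_i\big)
\end{align}
pairs, and the pair is sent as its position in that set. Thus we may take $\log M_i\le nR_i^*+\sqrt nL_i+\log|\calG|$, which meets the rate constraints in \eqref{eq:second}. Adding \eqref{eq:long} and \eqref{eq:short} in the last two coordinates shows that $\calD$ occurs whenever some $\bg$ is admissible.

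\subsubsection{Excess-distortion probability}
After division by $m$, the right side of \eqref{eq:short} tends to $\bv^*+t\bg$. By Lemma \ref{lem:describe}, the weak law of large numbers and \eqref{eq:Tg}, the probability that \eqref{eq:short} holds for all $\bg\in\calG$ tends to one.

For the long block, Lemma \ref{lem:describe} gives $\bC\le k\bv^*+\sqrt n\,(\bL-\bU_n)$ with probability tending to one, where
\begin{align}
\bU_n:=\bL-\frac1{\sqrt n}\sum_{i=1}^k(\bc_i-\bv^*)-\frac{\kappa\log(k+1)}{\sqrt n}\,\bone.
\end{align}
On this event, $\bU_n\in\calO$ implies \eqref{eq:long} for some $\bg\in\calG$. Since $\bbE[\bc_i]=\bv^*$ and $k/n\to1$, the central limit theorem shows that $\bU_n\to\bU$ in distribution. The set $\calO$ is open, so
\begin{align}
\liminf_{n\to\infty}\Pr(\calD)\ge\liminf_{n\to\infty}\Pr(\bU_n\in\calO)\ge\Pr(\bU\in\calO)>1-\epsilon.
\end{align}
Here $\Pr(\calD)$ is averaged over the shared randomness. For each large $n$, some realization of that randomness therefore gives a deterministic code with $\epsilon_n\le\epsilon$. \hfill$\square$

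\subsection{Converse Proof}
Let $\Sigma_n:=\sum_{i=1}^n\jmath(Z_i)$. The following bound holds at every blocklength. It is obtained in Appendix \ref{app:converse} by applying \eqref{eq:kt} once per source symbol.
\begin{lemma}
\label{lem:converse}
Every $(n,M_0,M_1,M_2)$-code satisfies
\begin{align}
\bbE\big[\exp(\Sigma_n)\,1\{\calD\}\big]\le M_0M_1^{\lambda_1^*}M_2^{\lambda_2^*}\exp\big(-n(\lambda_1^*R_1^*+\lambda_2^*R_2^*)\big).\label{eq:oneshot}
\end{align}
\end{lemma}

Consider codes satisfying \eqref{eq:second}, and let $\delta>0$. For large $n$, the right side of \eqref{eq:oneshot} is at most $\exp(nR_0^*+\sqrt n(\ba\cdot\bL+\delta))$. Markov's inequality then gives
\begin{align}
1-\epsilon_n\le\Pr\big(\Sigma_n\le nR_0^*+\sqrt n\,(\ba\cdot\bL+2\delta)\big)+\exp(-\delta\sqrt n).
\end{align}
The summands of $\Sigma_n$ have mean $R_0^*$ and variance $\rmV$. By the central limit theorem, $1-\epsilon\le\Pr(\sqrt{\rmV}\,G\le\ba\cdot\bL+2\delta)$, where $G$ is standard Gaussian. Whether or not $\rmV=0$, this implies $\ba\cdot\bL+2\delta\ge\sqrt{\rmV}\,\rmQ^{-1}(\epsilon)$. Let $\delta\downarrow0$. The resulting inequality is preserved under closure, so it holds on all of $\calL$. \hfill$\square$

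\section{Conclusion}
\label{sec:conclusion}
The second-order region of the discrete lossy Gray-Wyner problem follows from two properties of an optimal test channel for the given source. The identity \eqref{eq:identity} identifies the one fluctuation that a short final block cannot absorb. The inequality \eqref{eq:kt} shows that no code can avoid that fluctuation. Regularity in the source distribution plays no role in either step.

\appendices
\section{Proof of Lemma \ref{lem:tangent}}
\label{app:tangent}
We use the following fact \cite[Theorem 25.2]{rockafellar}: a convex function on $\bbR^d$ that is finite at a point, and has $d$ finite two-sided partial derivatives there, is differentiable at that point. Write $\bv^*=(R_0^*,\mathbf p)$ and $\ba=(1,\mathbf b)$. By (C1) and (C2),
\begin{align}
\rvR_0(\mathbf p+\mathbf s)=R_0^*-\mathbf b\cdot\mathbf s+o(\|\mathbf s\|).\label{eq:diff}
\end{align}
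A convex function lies above its tangent plane, so $\rvR_0(\mathbf p+\mathbf s)\ge R_0^*-\mathbf b\cdot\mathbf s$ for all $\mathbf s$. This proves (a).

For (b), choose $\bg'=(g_0',\mathbf s)<\bg$ with $\ba\cdot\bg'=g_0'+\mathbf b\cdot\mathbf s>0$. By \eqref{eq:diff}, $\rvR_0(\mathbf p+t\mathbf s)<R_0^*+tg_0'$ for all small $t>0$. Hence some $T$ has $\bv(T)\le\bv^*+t\bg'<\bv^*+t\bg$. \hfill$\square$

\section{Proof of Lemma \ref{lem:tilted}}
\label{app:tilted}
Consider any finite mixture $H=\sum_w\pi(w)h_{q_w,r_w}$, where $\pi$ is a probability distribution. It defines a test channel $\tilde T$ with kernels
\begin{align}
\tilde P(w|z):=\frac{\pi(w)h_{q_w,r_w}(z)}{H(z)},\qquad
\tilde P(\hatx|x,w):=\frac{q_w(\hatx)K_1(x,\hatx)}{K_1(x,q_w)},\qquad
\tilde P(\haty|y,w):=\frac{r_w(\haty)K_2(y,\haty)}{K_2(y,r_w)}.
\end{align}
Whenever $\pi(w)q_w(\hatx)r_w(\haty)>0$, set
\begin{align}
\tilde\bc:=\left(\log\frac{\tilde P(w|z)}{\pi(w)},\ \log\frac{\tilde P(\hatx|x,w)}{q_w(\hatx)},\ \log\frac{\tilde P(\haty|y,w)}{r_w(\haty)},\ d_X(x,\hatx),\ d_Y(y,\haty)\right).
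\end{align}
By \eqref{eq:K}, $\lambda_1^*(\log K_1(x,\hatx)-R_1^*)+\gamma_1^*(d_X(x,\hatx)-D_1)=0$, and likewise for $K_2$. Also, $\log h_{q_w,r_w}(z)=\lambda_1^*\log K_1(x,q_w)+\lambda_2^*\log K_2(y,r_w)$. After these cancellations,
\begin{align}
\ba\cdot(\tilde\bc-\bv^*)=-\log H(z)-R_0^*.\label{eq:basic}
\end{align}

First average \eqref{eq:basic} under $\tilde T$. The vector $\tilde\bc$ is obtained from $\bc_{\tilde T}$ by replacing the true marginals in the denominators of \eqref{eq:cost} with $\pi,q_w,r_w$. Each replacement adds a relative entropy to the mean, so $\bbE[\tilde\bc]\ge\bv(\tilde T)$. Lemma \ref{lem:tangent}(a) now gives
\begin{align}
\bbE[-\log H(Z)]\ge R_0^*\quad\text{for every mixture }H.\label{eq:variational}
\end{align}

Next take the mixture $H^*=\exp(-\jmath)$ in \eqref{eq:j}, and average \eqref{eq:basic} under $T^*$. This time $\tilde\bc$ and $\bc_{T^*}$ have the same denominators. Therefore
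\begin{align}
0\le\bbE[\jmath(Z)]-R_0^*=\ba\cdot(\bv(T^*)-\bv^*)-\Delta_0-\lambda_1^*\Delta_1-\lambda_2^*\Delta_2,
\end{align}
where $\Delta_0,\Delta_1,\Delta_2\ge0$ are the conditional relative entropies of the three kernels of $T^*$ with respect to those of $\tilde T$. Since $\bv(T^*)\le\bv^*$ and all coordinates of $\ba$ are positive, we must have $\bv(T^*)=\bv^*$, $\Delta_0=\Delta_1=\Delta_2=0$ and $\bbE[\jmath(Z)]=R_0^*$. Thus $\tilde\bc=\bc_{T^*}$ almost surely, and \eqref{eq:basic} becomes \eqref{eq:identity}. This proves (a).

Finally, for $0<t<1$, apply \eqref{eq:variational} to the mixture $(1-t)H^*+th_{q,r}$. As $\bbE[-\log H^*(Z)]=R_0^*$, we get
\begin{align}
\bbE\left[\log\left(1+t\Big(\frac{h_{q,r}(Z)}{H^*(Z)}-1\Big)\right)\right]\le0.
\end{align}
The expectation is a finite sum. Dividing by $t$ and letting $t\downarrow0$ proves (b). \hfill$\square$

\section{Proof of Lemma \ref{lem:describe}}
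\label{app:describe}
We use rejection sampling conditioned on the likelihood ratio, an idea that appears in the work of Sriramu and Wagner \cite{sriramu}. Let $\mu\ll\nu$ be distributions on a finite set, and put $\rho:=\mu/\nu$ on the support of $\nu$. Take a list $B_1,B_2,\ldots$ that is i.i.d.\ with law $\nu$, and an independent draw $A\sim\mu$. Define
\begin{align}
J:=\min\{j\ge1:\rho(B_j)=\rho(A)\}.
\end{align}
Condition on $A$ lying in a level set $E=\{\rho=s\}$ with $s>0$. Then $J$ is geometric with mean $1/\nu(E)=s/\mu(E)$, and $B_J$ has law $\nu(\cdot|E)=\mu(\cdot|E)$. Averaging over the level sets with weights $\mu(E)$ yields
\begin{align}
B_J\sim\mu,\qquad \bbE\left[\frac{J}{\rho(B_J)}\right]=\text{the number of distinct positive values of }\rho.\label{eq:sample}
\end{align}

Use this rule three times, to select
\begin{itemize}
\item an index $J_0$ and list entry $W^k$, with $\mu=P_{W|XY}^k(\cdot|Z^k)$ and $\nu=P_W^k$;
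\item an index $J_1$ and list entry $\hatX^k$, with $\mu=P_{\hatX|XW}^k(\cdot|X^k,W^k)$ and $\nu=P_{\hatX|W}^k(\cdot|W^k)$;
\item an index $J_2$ and list entry $\hatY^k$, with $\mu=P_{\hatY|YW}^k(\cdot|Y^k,W^k)$ and $\nu=P_{\hatY|W}^k(\cdot|W^k)$.
\end{itemize}
In each case $\mu\ll\nu$ almost surely. The shared randomness holds one list for the first step, two further lists for each $w^k$, and a draw $A$ for each step and each value of its conditioning sequences. All of these are independent. A decoder reads $W^k$ from $J_0$, and then reads its reproduction from the list belonging to $W^k$.

By \eqref{eq:sample}, the tuples $(Z_i,W_i,\hatX_i,\hatY_i)$ are i.i.d.\ with the law defined by $T$. Let $\bc_i$ be \eqref{eq:cost} evaluated at the $i$-th tuple. The last two coordinates of $\sum_i\bc_i$ equal those of $\bC$. The first three are the values of $\log\rho(B_J)$ in the three steps.

In each step, $\rho$ is a product of $k$ factors from a fixed set of at most $N:=|\calX||\calY||\calW||\hat\calX||\hat\calY|$ numbers, so it takes at most $(k+1)^N$ values. By \eqref{eq:sample} and Markov's inequality,
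\begin{align}
\Pr\big(\log J>\log\rho(B_J)+(N+1)\log(k+1)\big)\le\frac1{k+1}.
\end{align}
A union bound over the three steps proves the lemma with $\kappa=N+1$. \hfill$\square$

\section{Proof of Lemma \ref{lem:converse}}
\label{app:converse}
Fix $s_0\in\{1,\ldots,M_0\}$, and write $\hatx^n(s):=\phi_1(s_0,s)$ and $\haty^n(s):=\phi_2(s_0,s)$. We do not condition on $S_0=s_0$, so the source remains i.i.d. For $0\le i\le n$, define
\begin{align}
\alpha_i:=\sum_{s=1}^{M_1}\prod_{l=1}^iK_1(X_l,\hatx_l(s)),\qquad
\beta_i:=\sum_{s=1}^{M_2}\prod_{l=1}^iK_2(Y_l,\haty_l(s)),\qquad
\Phi_i:=\exp(\Sigma_i)\,\alpha_i^{\lambda_1^*}\beta_i^{\lambda_2^*}.
\end{align}
Let $q_i(\hatx)$ be the fraction of the sum $\alpha_{i-1}$ contributed by those $s$ with $\hatx_i(s)=\hatx$, and define $r_i$ from $\beta_{i-1}$ in the same way. Then $\alpha_i=\alpha_{i-1}K_1(X_i,q_i)$ and $\beta_i=\beta_{i-1}K_2(Y_i,r_i)$, so
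\begin{align}
\Phi_i=\Phi_{i-1}\exp(\jmath(Z_i))\,h_{q_i,r_i}(Z_i).
\end{align}
The distributions $q_i,r_i$ are functions of $Z^{i-1}$, which is independent of $Z_i$. Hence \eqref{eq:kt} gives $\bbE[\Phi_i|Z^{i-1}]\le\Phi_{i-1}$, and
\begin{align}
\bbE[\Phi_n]\le\Phi_0=M_1^{\lambda_1^*}M_2^{\lambda_2^*}.
\end{align}
On the event $\calD\cap\{S_0=s_0\}$, the term $s=S_1$ of $\alpha_n$ is at least $\exp(nR_1^*)$ by \eqref{eq:K}. Likewise $\beta_n\ge\exp(nR_2^*)$. Consequently,
\begin{align}
\exp\big(n(\lambda_1^*R_1^*+\lambda_2^*R_2^*)\big)\,\bbE\big[\exp(\Sigma_n)\,1\{\calD,\ S_0=s_0\}\big]\le\bbE[\Phi_n]\le M_1^{\lambda_1^*}M_2^{\lambda_2^*}.
\end{align}
Summing over $s_0$ gives \eqref{eq:oneshot}. \hfill$\square$

\end{document}
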